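\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Reconstruction of nearly simple polytopes]{On the reconstruction of nearly simple polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-skeleton, reconstruction, nonsimple vertex}
\subjclass[2010]{Primary 52B05; Secondary 52B12}

\begin{document}

\begin{abstract}
Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost proved that a $d$-polytope is determined by its graph if it has at most two nonsimple vertices, and by its $2$-skeleton if it has at most $d-2$, whereas with $d-1$ nonsimple vertices even the $(d-3)$-skeleton may not suffice. We give a short proof of their theorem. Its hardest part, reconstruction from the graph, follows from a single inequality for the number of local maxima on $2$-faces. The examples are given directly by linear inequalities.
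\end{abstract}

\maketitle

\section{Introduction}

A $d$-polytope $P$ is \emph{reconstructible} from its $k$-skeleton, the poset of its faces of dimension at most $k$, if every $d$-polytope with an isomorphic $k$-skeleton is combinatorially equivalent to $P$. The $(d-2)$-skeleton always suffices, and examples of Perles show that the $(d-3)$-skeleton need not \cite[Sec.~12.3]{Gru03}. A vertex of $P$ is \emph{simple} if it has degree $d$, and \emph{nonsimple} otherwise. When all vertices are simple the graph suffices, as shown by Blind and Mani \cite{BliMan87} and by Kalai \cite{Kal88}.

For $1\le k\le d-3$, write $\beta_{k,d}$ for the largest $j$ such that all $d$-polytopes with at most $j$ nonsimple vertices are reconstructible from their $k$-skeleta. We reprove the following theorem of Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost \cite{DNPUY19}.

\begin{theorem}[Main Theorem]\label{thm:main}
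Let $d\ge4$. Then
\begin{enumerate}[(1)]
\item $\beta_{k,d}=d-2$ for $2\le k\le d-3$, and
\item $2\le\beta_{1,d}\le d-2$; in particular, $\beta_{1,4}=2$.
\end{enumerate}
\end{theorem}

The main difficulty is the bound $\beta_{1,d}\ge2$, which has two proofs in \cite{DNPUY19}. The first divides the facets into four families and recovers them in turn, adapting the class of orientations and the objective function to each family. The second, also found in Doolittle's paper \cite{Doo17}, recovers some $2$-faces, distinguishes whether the nonsimple vertices are adjacent, and truncates the polytope. It then invokes separately proved theorems for polytopes with at most one nonsimple vertex.

Section~\ref{sec:graph} replaces these arguments by one inequality. The method of counting is Kalai's, in the version for $2$-faces due to Joswig, Kaibel and K\"orner \cite[Thm.~1]{JKK02}. Two changes make the proof short. We compare two polytopes with the same graph, so we may work in one that has no more $2$-faces than the other. We also make a nonsimple vertex the \emph{last} vertex of an initial $2$-face. It then has only two earlier neighbours, so its unknown contribution to the count for the other polytope cannot be too large. No truncation or distinction by adjacency is needed, and the same argument covers zero, one or two nonsimple vertices.

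The upper bounds are proved in Section~\ref{sec:pairs}. The examples have the same combinatorial types as those of \cite[Prop.~2.2]{DNPUY19}, but one system of inequalities replaces the induction on $d$ and both beneath--beyond constructions used there. Section~\ref{sec:two} proves $\beta_{2,d}\ge d-2$. Here we only condense the argument of \cite[Sec.~3]{DNPUY19}, which builds on Kaibel \cite{Kai03}.

We identify faces with their vertex sets and assume only textbook facts \cite{Zie95}, in particular the following.
\begin{enumerate}[(F1)]
\item Every proper face is an intersection of facets, and the graph of a face is an induced subgraph of the graph of the polytope.
\item A vertex $x$ of a $d$-polytope is simple if and only if it lies in exactly $d$ facets. Its vertex figure is then a simplex, so any $k$ edges at $x$ are the edges at $x$ of a unique $k$-face.
\item The graph of a $k$-polytope is $k$-connected (Balinski \cite{Bal61}).
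\end{enumerate}

\section{Two $d$-polytopes with $d-1$ nonsimple vertices and the same $(d-3)$-skeleton}\label{sec:pairs}

\begin{proposition}\label{prop:pairs}
For $d\ge4$ there are $d$-polytopes $Q^1_d$ and $Q^2_d$, with $2d$ and $2d-1$ facets respectively, which have exactly $d-1$ nonsimple vertices each and isomorphic $(d-3)$-skeleta. Hence $\beta_{k,d}\le d-2$ for $1\le k\le d-3$.
\end{proposition}

For $\varepsilon\in\{1/d,0\}$ consider the cone of points $(s,t,y_1,\dots,y_{d-1})\in\mathbb R^{d+1}$ satisfying
\begin{equation}\label{eq:cone}
s\ge\varepsilon|t|,\qquad y_k\ge|t-ks|\quad(1\le k\le d-1).
\end{equation}
It is full-dimensional, and $s+y_1+\dots+y_{d-1}$ is positive at its nonzero points. Its section by the hyperplane $s+y_1+\dots+y_{d-1}=1$ is therefore a $d$-polytope. Call this polytope $Q^1_d$ if $\varepsilon=1/d$, and $Q^2_d$ if $\varepsilon=0$. We represent its points by any of their positive multiples.

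Let $e_k$ be the unit vector of the coordinate $y_k$, and put $X=\{e_1,\dots,e_{d-1}\}$. Let $p_0,\dots,p_d$ be the points with $y_k=|t-ks|$ for all $k$ and with $(s,t)$ equal, in order, to
\begin{equation}\label{eq:rays}
(\varepsilon,-1),\ (1,1),\ (1,2),\ \dots,\ (1,d-1),\ (\varepsilon,1).
\end{equation}
Finally, put $A=X\cup\{p_0\}$, $E=X\cup\{p_d\}$, $D=A\cup E$ and, for $1\le k\le d-1$,
\[
B_k=(X\setminus\{e_k\})\cup\{p_0,\dots,p_k\},\qquad
C_k=(X\setminus\{e_k\})\cup\{p_k,\dots,p_d\}.
\]
We verify the proposition in two claims.

\medskip\noindent\textbf{Claim 1.} The facets of $Q^1_d$ are $A$, $E$ and all $B_k,C_k$. The facets of $Q^2_d$ are $D$ and all $B_k,C_k$. In both polytopes $X$ is the set of nonsimple vertices.

\begin{proof}
At $p_i$ the function $t-ks$ has the sign of $i-k$. Thus the rays through the points \eqref{eq:rays} cut the planar region $s\ge\varepsilon|t|$ into sectors on which every $|t-ks|$ is linear. It follows that each solution of \eqref{eq:cone} is a nonnegative combination of two consecutive $p_i$ and the elements of $X$. So the polytope is the convex hull of the points $p_i$ and $e_k$.

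Among these points, $y_k\ge ks-t$ is tight exactly on $B_k$, and $y_k\ge t-ks$ exactly on $C_k$. For $\varepsilon=1/d$ the two remaining linear inequalities are tight exactly on $A$ and on $E$. For $\varepsilon=0$ they merge into $s\ge0$, which is tight exactly on $D$. In neither list does one set contain another, so these are the facets.

Each of the points $p_i$ and $e_k$ is the intersection of the facets containing it, and so is a vertex. Each $p_i$ lies in exactly $d$ facets, and each $e_k$ in at least $2d-3>d$. Now apply (F2).
\end{proof}

\noindent\textbf{Claim 2.} The polytopes $Q^1_d$ and $Q^2_d$ have the same $(d-3)$-skeleton.

\begin{proof}
A face not containing $X$ is an intersection of facets, at least one of which is a $B_k$ or a $C_k$. The identities
\[
A\cap B_k=D\cap B_k,\qquad E\cap C_k=D\cap C_k,\qquad
A\cap C_k=E\cap B_k=D\cap B_k\cap C_k
\]
rewrite such an intersection for either polytope as one for the other. So the faces not containing $X$ form the same poset in both polytopes, and their dimensions can be read from this poset. The other faces have dimension at least $d-2$, since $X$ is affinely independent.
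\end{proof}

\section{Reconstruction from the 2-skeleton}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $d\ge3$, and let $P$ and $Q$ be $d$-polytopes with the same $2$-skeleton and at most $d-2$ nonsimple vertices. Then $P$ and $Q$ have the same facets, and hence the same face lattice.
\end{theorem}

The passage along an edge in the proof is Kaibel's observation \cite[Prop.~1]{Kai03}.

\begin{proof}
By (F2), a facet through a simple vertex $x$ omits exactly one neighbour of $x$, and each neighbour is omitted by exactly one such facet. Say that facets $F$ of $P$ and $F'$ of $Q$ \emph{agree} at $x$ if both contain $x$ and they omit the same neighbour $x'$.

Suppose that they do, and let $y$ be a simple neighbour of $x$ in $F$. Let $W$ be the $2$-face containing $x'$, $x$ and $y$, which is common to $P$ and $Q$. Both $W\cap F$ and $W\cap F'$ are proper faces of $W$ containing the edge $xy$, so both equal this edge. Hence $F$ and $F'$ both omit the other neighbour of $y$ in $W$, that is, they agree at $y$.

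By (F3), the graph of $F$ stays connected when the nonsimple vertices of $P$ are deleted. So $F$ and $F'$ agree at every simple vertex in $F$. Any other vertex of $F$ has at least $d-1$ neighbours in $F$, hence a simple one, and so it too lies in $F'$. Thus $F\subseteq F'$, and $F=F'$ by symmetry.

Finally, a facet of either polytope has at least $d$ vertices. It therefore contains a simple vertex, where it agrees with some facet of the other polytope.
\end{proof}

Together with Proposition~\ref{prop:pairs}, this proves Theorem~\ref{thm:main}(1).

\begin{corollary}
$\beta_{k,d}=d-2$ for $2\le k\le d-3$.
\end{corollary}

\section{Reconstruction from the graph}\label{sec:graph}

In view of Theorem~\ref{thm:two}, it remains to show that the graph determines the $2$-faces when at most two vertices are nonsimple.

\subsection{Special vertex orders}

A \emph{corner} of a polytope at a vertex $x$ is a pair of edges $xa,xb$ lying in a common $2$-face. The vertices $a,x,b$ span the plane of that face, so \emph{a corner belongs to only one $2$-face}. Given a linear order of the vertices, call the corner a \emph{peak} if $a<x$ and $b<x$. Every $2$-face has a peak at its last vertex.

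Our orders come from rotating a hyperplane, as do Doolittle's book orientations \cite{Doo17} and the orientations of \cite[Lem.~4.3]{DNPUY19}.

\begin{lemma}\label{lem:order}
Let $x$ and $v$ be distinct vertices of a polytope $P$, and let $F$ be a face containing $x$. There is a linear order of the vertices in which
\begin{enumerate}[(a)]
\item the vertices $y\le x$ are exactly those of $F$;
\item $v$ is first or last;
\item every peak of $P$ is at the last vertex of its $2$-face.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine functions $\ell_F,\ell_x,\ell_v$ that are nonnegative on $P$ and vanish there exactly on $F$, $x$ and $v$, respectively. For small $\delta>0$, the function $h=\ell_F-\delta\ell_x$ is zero at $x$, negative at the other vertices of $F$, and positive at the vertices outside $F$. Order the vertices by increasing value of $h/\ell_v$, assigning $\pm\infty$ to $v$ according to the sign of $h(v)\ne0$. Each tie is a nontrivial linear condition on $h$, so a small generic perturbation of $h$ removes all ties and keeps all strict comparisons. Then (a) and (b) hold.

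Suppose that a $2$-face contains a peak $ya,yb$ and a vertex $z>y$. Then $y\ne v$ by (b), so $c=h(y)/\ell_v(y)$ is finite. The affine function $h-c\,\ell_v$ is zero at $y$, negative at $a$ and $b$, and positive at $z$. This is impossible, because a convex polygon lies within its angle at $y$.
\end{proof}

\subsection{Polytopes with at most two nonsimple vertices}

By (F2), any two edges at a simple vertex form a corner. This is the only property of simple vertices that we need, so we state the result in terms of corners.

\begin{theorem}\label{thm:graph}
Let $P$ and $Q$ be polytopes with the same graph, and let $u$ and $v$ be distinct vertices. If $P$ and $Q$ have the same corners at every vertex other than $u$ and $v$, then they have the same $2$-faces.
\end{theorem}

\begin{proof}
Given an order of the vertices and $R\in\{P,Q\}$, let $\Pi(R)$ be the set of peaks of $R$ at vertices other than $v$. Let $m(R)$ be the number of $2$-faces of $R$ whose last vertex is not $v$. Sending each such face to the corner at its last vertex shows that $m(R)\le|\Pi(R)|$. Equality holds exactly when every peak in $\Pi(R)$ is at the last vertex of its $2$-face.

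Suppose that the order comes from Lemma~\ref{lem:order} applied to $P$, and that
\begin{equation}\label{eq:hyp}
\text{every peak of $Q$ at $u$ is a corner of $P$.}\tag{$*$}
\end{equation}
Then $\Pi(Q)\subseteq\Pi(P)$, and (c) gives
\begin{equation}\label{eq:count}
m(Q)\le|\Pi(Q)|\le|\Pi(P)|=m(P).
\end{equation}

\medskip\noindent\textbf{Claim 1.} After exchanging $P$ and $Q$ if necessary, $m(P)\le m(Q)$ for every order in which $v$ is first or last.

\smallskip
If $v$ is last, then $m(R)$ is the number of $2$-faces of $R$ avoiding $v$. Apply the lemma with $x=u$ and $F=\{u\}$. Then $u$ is first and $v$ is last, and \eqref{eq:hyp} holds because there is no peak at $u$. By \eqref{eq:count}, $Q$ has at most as many $2$-faces avoiding $v$ as $P$ does. By symmetry the two numbers are equal.

If $v$ is first, then $m(R)$ is the total number of $2$-faces of $R$. So it suffices to name the polytopes so that $P$ has at most as many $2$-faces as $Q$, which we do from now on.

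\medskip\noindent\textbf{Claim 2.} Let $F$ be a $2$-face of $P$ and $x\ne v$ a vertex of $F$. If the order given by the lemma satisfies \eqref{eq:hyp}, then $F$ is a $2$-face of $Q$.

\smallskip
We argue as in the equality case of \cite[Thm.~1]{JKK02}. By Claim~1, equality holds throughout \eqref{eq:count}, and in particular $\Pi(Q)=\Pi(P)$. So the peak of $F$ at $x$ is also a peak of a $2$-face $F'$ of $Q$. Since $m(Q)=|\Pi(Q)|$, the last vertex of $F'$ is $x$. Now (a) gives $F'\subseteq F$. Both sets induce cycles in the graph, so $F'=F$.

\medskip\noindent\textbf{Claim 3.} The polytopes $P$ and $Q$ have the same $2$-faces through $u$.

\smallskip
Let $F$ be a $2$-face of $P$ through $u$, and apply the lemma with $x=u$. By (a), the only neighbours of $u$ that precede it are its two neighbours in $F$. So the only possible peak of $Q$ at $u$ is the corner of $F$. Thus \eqref{eq:hyp} holds, and $F$ is a $2$-face of $Q$ by Claim~2.

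Conversely, let $F'$ be a $2$-face of $Q$ through $u$, and choose a neighbour $y\ne v$ of $u$ in $F'$. By hypothesis, the corner of $F'$ at $y$ belongs to a $2$-face $F$ of $P$. As $F$ contains $u$, it is a $2$-face of $Q$. It shares a corner with $F'$, so $F=F'$.

\medskip
By Claim~3, condition \eqref{eq:hyp} holds for every order. Claim~2 therefore shows that every $2$-face of $P$ is a $2$-face of $Q$. Each $2$-face of $Q$ has a vertex other than $u$ and $v$, where it shares a corner with a $2$-face of $P$, and so it equals that face.
\end{proof}

We can now deduce Theorem~\ref{thm:main}(2).

\begin{corollary}
$2\le\beta_{1,d}\le d-2$ for every $d\ge4$.
\end{corollary}

\begin{proof}
Let $P$ and $Q$ be $d$-polytopes with the same graph and at most two nonsimple vertices. Choose distinct vertices $u$ and $v$ so that all others are simple. By (F2) and Theorem~\ref{thm:graph}, $P$ and $Q$ have the same $2$-skeleton. Since $2\le d-2$, they have the same face lattice by Theorem~\ref{thm:two}. The upper bound is Proposition~\ref{prop:pairs}.
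\end{proof}

\section{Concluding remarks}

Joswig \cite[Thm.~2.3]{Jos00} showed that a polytope is determined by its graph together with the edge-labelled vertex figures at all its vertices. Theorem~\ref{thm:graph} is an analogue for the $2$-skeleton in which only the labelled graphs of the vertex figures are given, and two of them may be missing. Three cannot be missing: $Q^1_4$ and $Q^2_4$ have the same corners outside the three vertices of $X$, yet $X$ is a $2$-face of $Q^1_4$ only.

Alongside Theorem~\ref{thm:main}, the paper \cite{DNPUY19} gives running times for reconstruction algorithms, which we have not treated. Pineda-Villavicencio, Ugon and Yost \cite{PUY20} conjecture that $\beta_{1,d}=d-2$; to our knowledge this is open for $d\ge5$.

\begin{thebibliography}{11}

\bibitem{Bal61} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

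\bibitem{BliMan87} R.~Blind and P.~Mani-Levitska, \emph{Puzzles and polytope isomorphisms}, Aequationes Math. \textbf{34} (1987), 287--297.

\bibitem{Doo17} J.~Doolittle, \emph{Reconstructing nearly simple polytopes from their graph}, arXiv:1701.08334 (2017).

\bibitem{DNPUY19} J.~Doolittle, E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{On the reconstruction of polytopes}, Discrete Comput. Geom. \textbf{61} (2019), 285--302; arXiv:1702.08739.

\bibitem{Gru03} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics 221, Springer, 2003.

\bibitem{Jos00} M.~Joswig, \emph{Reconstructing a non-simple polytope from its graph}, in: Polytopes---Combinatorics and Computation, DMV Seminar 29, Birkh\"auser, 2000; arXiv:math/9909170.

\bibitem{JKK02} M.~Joswig, V.~Kaibel and F.~K\"orner, \emph{On the $k$-systems of a simple polytope}, Israel J. Math. \textbf{129} (2002), 109--117; arXiv:math/0012204.

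\bibitem{Kai03} V.~Kaibel, \emph{Reconstructing a simple polytope from its graph}, in: Combinatorial Optimization---Eureka, You Shrink!, Lecture Notes in Comput. Sci. 2570, Springer, 2003; arXiv:math/0202103.

\bibitem{Kal88} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

\bibitem{PUY20} G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{Polytopes close to being simple}, Discrete Comput. Geom. \textbf{64} (2020), 200--215; arXiv:1704.00854.

\bibitem{Zie95} G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
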